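\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\bar\partial}

\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\crt}{Cr}
\DeclareMathOperator{\inj}{Inj}
\DeclareMathOperator{\pr}{proj}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Annulus property via boundary uniqueness]{
  The annulus property via boundary uniqueness
}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Zehmisch's theorem
  that a holomorphic disc is simple
  precisely if it has the annulus property.
  The point is that the interior non-injective points of a simple disc
  form a set of length zero,
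  so that almost every circle misses them.
  The same argument, combined with Baire's theorem,
  yields his characterisation of the half-annulus property.
  Neither the Micallef--White theorem
  nor the boundary condition is needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

Let $(M,J)$ be a smooth almost complex manifold of real dimension $2n$,
let $\D\subset\C$ be the closed unit disc, and let $B$ be its interior.
By a {\bf holomorphic disc} we mean a map $u:\D\to M$,
smooth up to the boundary, with
\[
\partial_su+J(u)\partial_tu=0,
\qquad s+it\in\D.
\]
In symplectic geometry, following Gromov \cite{gro85},
one also asks that $u(\partial\D)$ lie in a totally real submanifold $L$.
Our arguments never refer to $L$,
so the results below hold with or without this condition.

A point $z\in\D$ is called {\bf injective}
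if $du(z)\neq0$ and $u^{-1}\big(u(z)\big)=\{z\}$,
and $u$ is called {\bf simple}
if its injective points are dense in $\D$.
Near an injective point one can perturb $J$
without affecting other parts of the disc.
To perform a local construction at a point that is not injective,
for instance to resolve a singularity,
one would like to enclose that point by a small annulus of injective points.
If this is possible at every interior point
$u$ is said to have the {\bf annulus property},
see Definition \ref{def:annulus}.

A simple closed curve has only finitely many non-injective points,
by the work of Micallef and White \cite{micwh95},
cf.\ \cite{mcdsal04},
and then such annuli obviously exist.
Discs are harder,
as is known from the structure theory
of Kwon--Oh \cite{kwoh00} and Lazzarini \cite{lazz00,lazz11}.
The boundary circle may meet the interior of the disc,
and the Micallef--White theorem says nothing
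about the accumulation of these {\bf mixed intersections}.
Nevertheless, Zehmisch proved the following.

\begin{thm}[{\cite[Theorem 1.1]{zehm13}}]
  \label{thm:annulus}
  For holomorphic discs,
  simplicity is equivalent to the annulus property.
\end{thm}

He also treated the corresponding notion at boundary points,
the {\bf half-annulus property}.
Here there is one more obstruction:
the disc may be {\bf self-matching},
i.e.\ two disjoint boundary arcs may have the same image.
The precise formulations are in Definition \ref{def:half}.

\begin{thm}[{\cite[Theorem 1.3]{zehm13}}]
  \label{thm:half}
  The holomorphic discs with the half-annulus property
  are exactly the simple discs that are not self-matching.
\end{thm}

The proof of Theorem \ref{thm:annulus} in \cite{zehm13}
handles interior intersections with the Micallef--White theorem.
It then attaches a sign to accumulation points of boundary intersections,
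excludes arcs of mixed intersections
with the relative Carleman similarity principle,
sorts the remaining accumulation points into types,
and constructs the annulus by a covering argument.
Theorem \ref{thm:half} requires further case distinctions
and a result from \cite{lazz00} on overlapping sheets.

Our purpose is to give a self-contained proof of both theorems
in which none of these steps occurs.
Instead of describing the self-intersections we measure them.

\begin{thm}
  \label{thm:null}
  The interior non-injective points of a simple holomorphic disc
  form a set of $1$-dimensional Hausdorff measure zero.
\end{thm}

Theorem \ref{thm:annulus} follows at once,
because almost every round circle about a given centre misses such a set.
The idea behind Theorem \ref{thm:null} is this.
Suppose that $u(z)=u(w)$, where $z$ is an immersed interior point.
We straighten the sheet through $z$
and let $f$ be the component of $u$ normal to this sheet,
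regarded as a function near $w$.
Then $|\dbar f|\leq C|f|$,
so $f$ has the same zeros as a holomorphic map
that is continuous up to the boundary.
By the boundary uniqueness theorem of F.\ and M.\ Riesz
either $f$ vanishes identically,
and the sheets overlap,
or its zeros have length zero.
It makes no difference whether $w$ is an interior point,
a boundary point, or a critical point.

The two local tools are not new.
The straightening and the equation for the normal component
are standard, see \cite[Section 2.4]{mcdsal04},
and they appear in \cite[Lemmas 4.3 and 8.3]{zehm13},
where $f$ has real or zero boundary values.
Lemma \ref{lem:zeros} below combines
the similarity principle of Carleman, Bers and Vekua
(for systems see \cite{fhs95,mcdsal04})
with the Riesz theorem (see \cite[Theorem 17.18]{rud87}).
Boundary uniqueness from sets of positive measure
was established for pairs of $J$-holomorphic maps,
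with no boundary regularity assumed,
by Ivashkovich and Rosay \cite{ivro11}.
What we add is the use of this kind of uniqueness
to bound the size of the self-intersection set.
We prove everything that is needed about holomorphic discs,
including Lemma \ref{lem:zeros}.

Section \ref{sec:zeros} contains the analysis,
and Section \ref{sec:selfint} applies it to self-intersections.
Theorems \ref{thm:null} and \ref{thm:annulus}
are deduced in Section \ref{sec:annulus},
and Theorem \ref{thm:half} in Section \ref{sec:half}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Zeros and critical points\label{sec:zeros}}

We call a subset of a Euclidean space or of a Riemannian manifold {\bf null}
if its $1$-dimensional Hausdorff measure vanishes.
On a smooth embedded curve this measure is arc length.
Countable unions of null sets
and locally Lipschitz images of null sets are null.
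In particular, a set that is null near each of its points is null.
A null set contains no arc,
and hence no non-empty open subset of $\D$.
Neighbourhoods of points of $\D$ are always taken relative to $\D$,
while $B_r(z)$ denotes the open disc in $\C$ of radius $r$ about $z$.
We write $\dbar=\frac12(\partial_s+i\partial_t)$.

\begin{lem}
  \label{lem:zeros}
  Let $f$ be a smooth $\C^m$-valued map on a neighbourhood of $w\in\D$
  such that $|\dbar f|\leq C|f|$ for a constant $C$.
  Then on some smaller neighbourhood of $w$
  either $f$ vanishes identically,
  or the zero set of $f$ is null and its part in $B$ is discrete.
\end{lem}

\begin{proof}
  Put $K=\D\cap\overline{B_{\rho}(w)}$,
  where $\rho\in(0,1)$ is so small that $f$ is defined on $K$,
  that $12C\rho\leq1$,
  and that $K\subset B$ if $w\in B$.
  Define a matrix valued function by
  $A=(\dbar f)f^*/|f|^2$ where $f\neq0$, and by $A=0$ elsewhere.
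  Then $\dbar f=Af$, and $A$ has operator norm at most $C$.
  For bounded measurable $\phi$ the Cauchy transform
  \[
  T\phi(z)=\frac1\pi\int_K\frac{\phi(\zeta)}{z-\zeta}\,d^2\zeta,
  \qquad z\in K,
  \]
  is continuous,
  solves $\dbar T\phi=\phi$ weakly in the interior of $K$,
  and satisfies $\|T\phi\|_{\infty}\leq4\rho\|\phi\|_{\infty}$.
  Thus $\Psi\mapsto\id-T(\Psi A)$ is a contraction with constant $\frac13$
  on the continuous complex $(m\times m)$-matrix functions on $K$.
  Its fixed point satisfies $\|\Psi-\id\|_{\infty}\leq\frac12$,
  so it is pointwise invertible, and
  \[
  \dbar(\Psi f)=-\Psi Af+\Psi Af=0.
  \]
  By Weyl's lemma $\Psi f$ is holomorphic in the interior of $K$.
  It is continuous on $K$ and has the same zeros as $f$.

  Suppose that $f\not\equiv0$ on $K$,
  and let $h\not\equiv0$ be a component of $\Psi f$.
  The zeros of $h$ in the interior of $K$ are isolated, hence countable.
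  This settles the case $w\in B$.
  If $w\in\partial\D$ we have to show in addition
  that the zeros on $\partial K$ are null.
  In this case $K$ is a lens bounded by two circular arcs.
  A composition of M\"obius maps and a power
  takes it conformally onto $\D$,
  and is a homeomorphism that is a diffeomorphism away from the two corners.
  So we may regard $h$ as a function on $\D$, and arrange that $h(0)\neq0$.
  Since $\log|h|$ is subharmonic, for all $\delta>0$ we have
  \[
  \log|h(0)|\leq
  \frac1{2\pi}\int_0^{2\pi}\log\big(|h(re^{i\theta})|+\delta\big)\,d\theta
  \]
  for $r<1$, and by continuity for $r=1$.
  If $h$ vanished on a subset of $\partial\D$ of positive length,
  the integral for $r=1$ would tend to $-\infty$ as $\delta\to0$.
\end{proof}

From now on $u$ is a holomorphic disc.
We will twice use the following complex frame along $u$.
Given $z\in\D$,
identify a neighbourhood of $u(z)$ with an open subset of $\R^{2n}$,
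and choose a complex basis $e_1,\ldots,e_n$ of $\big(\R^{2n},J(u(z))\big)$.
For $\zeta\in\D$ near $z$ the formula
\begin{equation}
  \label{eq:frame}
  P(\zeta)(x+iy)=\sum_{j=1}^n\Big(x_je_j+y_jJ\big(u(\zeta)\big)e_j\Big),
  \qquad x,y\in\R^n,
\end{equation}
defines an isomorphism $P(\zeta):\C^n\to\R^{2n}$ with $Pi=J(u)P$.

Let $\crit(u)=\{z\in\D\mid du(z)=0\}$.
Because $du(z)$ is complex linear,
$u$ is an embedding near every point outside $\crit(u)$.
For the same reason the critical points of $u|_{\partial\D}$
are the points of $\crit(u)\cap\partial\D$.

\begin{prop}
  \label{prop:crit}
  If $u$ is not constant,
  then $\crit(u)$ is null, and the open set
  \[
  G=B\setminus\crit(u)
  \]
  is connected and dense in $\D$.
\end{prop}

\begin{proof}
  Near a given point of $\D$ write $\partial_su=Pf$.
  The zeros of $f$ are the critical points of $u$.
  Differentiating the Cauchy--Riemann equation with respect to $s$ gives
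  \[
  2P\dbar f=
  -\big(\partial_sP+J(u)\partial_tP\big)f
  -\big(dJ(u)\cdot Pf\big)\partial_tu,
  \]
  so Lemma \ref{lem:zeros} applies to $f$.
  The points near which $du\equiv0$
  and the points near which $\crit(u)$ is null
  therefore form two disjoint open sets covering $\D$.
  As $u$ is not constant, the first one is empty.
  Hence $\crit(u)$ is null,
  and $\crit(u)\cap B$ is a closed discrete subset of $B$.
  The assertions on $G$ follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Self-intersections\label{sec:selfint}}

In this section $u$ is assumed to be non-constant.
Denote the set of injective points by $\inj(u)$, and put
\[
N=\D\setminus\inj(u),
\qquad
W=\text{the interior of $N$ relative to $\D$}.
\]
So $u$ is simple if and only if $W=\emptyset$.

\begin{lem}
  \label{lem:limit}
  Let $z_{\nu}\to z\notin\crit(u)$,
  and let $w_{\nu}\neq z_{\nu}$ satisfy $u(w_{\nu})=u(z_{\nu})$.
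  Then a subsequence of $w_{\nu}$ converges
  to a point $w\neq z$ with $u(w)=u(z)$.
  In particular, $N$ is compact.
\end{lem}

\begin{proof}
  The disc $\D$ is compact and $u$ is injective near $z$,
  which gives the first claim.
  Since $\crit(u)$ is closed and contained in $N$,
  it follows that every limit of points of $N$ lies in $N$.
\end{proof}

We consider the self-intersections
whose first point is interior and immersed,
\[
X=\big\{(z,w)\in G\times\D\;\big|\;z\neq w,\ u(z)=u(w)\big\}\subset\C^2.
\]
Observe that $N\cap G=\pr_1X$.
Let $Y$ be the set of points of $X$
that have no null neighbourhood in $X$.
Then $Y$ is closed in $X$, and $X\setminus Y$ is null.
The next proposition is the core of this article.

\begin{prop}
  \label{prop:key}
  If $(z,w)\in Y$, then $w\in W$.
  If moreover $w\in B$, then $z\in W$ as well.
\end{prop}

\begin{proof}
  Take the frame \eqref{eq:frame} at $z$ with $e_1=\partial_su(z)$, and set
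  \[
  \Phi(\zeta,\eta)=u(\zeta)+P(\zeta)(0,\eta),
  \qquad(\zeta,\eta)\in\C\times\C^{n-1}
  \text{ near }(z,0).
  \]
  The differential of $\Phi$ is complex linear at all points $(\zeta,0)$,
  and at $(z,0)$ it equals $P(z)$.
  Hence $\Phi$ is a diffeomorphism
  from a product $U\times U'$ of open balls about $z$ and $0$
  onto a neighbourhood of $u(z)$,
  and $J'=\Phi^*J$ satisfies $J'(\zeta,0)=i$.
  We may assume that $U\subset G$ and $w\notin\overline U$.

  On a small open neighbourhood $V$ of $w$, disjoint from $U$, write
  \[
  v=\Phi^{-1}\circ u=(g,f):V\longrightarrow U\times U'.
  \]
  Since $\Phi(\zeta,0)=u(\zeta)$, we have
  \begin{equation}
    \label{eq:graph}
    X\cap(U\times V)=
    \big\{\big(g(w'),w'\big)\;\big|\;w'\in V,\ f(w')=0\big\}.
  \end{equation}
  The map $v$ is $J'$-holomorphic, which means that
  $2\dbar v=\big(J'(g,0)-J'(g,f)\big)\partial_tv$.
  After shrinking $V$ we obtain
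  \begin{equation}
    \label{eq:ineq}
    |\dbar g|+|\dbar f|\leq C|f|.
  \end{equation}

  If the zero set of $f$ were null near $w$,
  then by \eqref{eq:graph} the set $X$ would be null near $(z,w)$,
  contrary to $(z,w)\in Y$.
  So by Lemma \ref{lem:zeros} we can shrink $V$ such that $f\equiv0$.
  (For $n=1$ this is automatic.)
  Now $u=u\circ g$ on $V$, and $g(V)$ is disjoint from $V$.
  Thus $V$ and $g(V)$ both lie in $N$, and in particular $w\in W$.

  Let $w\in B$.
  By \eqref{eq:ineq} the function $g$ is holomorphic near $w$.
  It is not constant near $w$, because $\crit(u)$ is null.
  By the open mapping theorem $g(V)$ is a neighbourhood of $g(w)=z$,
  whence $z\in W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The annulus property\label{sec:annulus}}

By an {\bf annulus around} $z_0$ we mean a closed subset
of $\C\setminus\{z_0\}$ diffeomorphic to $S^1\times[0,1]$,
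a boundary component of which has winding number $1$ about $z_0$.

\begin{defi}
  \label{def:annulus}
  The disc $u$ has the {\bf annulus property}
  if, whenever $\overline{B_{\varepsilon}(z_0)}\subset B$,
  there is an annulus $A\subset B_{\varepsilon}(z_0)$ around $z_0$
  with $A\subset\inj(u)$.
\end{defi}

In \cite[Definition 3.1]{zehm13} the last condition is expressed by saying
that $u|_A$ is an embedding and $u^{-1}\big(u(A)\big)=A$.
As $A$ is compact, this is the same thing.

\begin{proof}[{\bf Proof of Theorem \ref{thm:null}}]
  A simple disc is non-constant and has $W=\emptyset$.
  Proposition \ref{prop:key} gives $Y=\emptyset$, that is,
  \begin{equation}
    \label{eq:xnull}
    X\text{ is null.}
  \end{equation}
  Together with Proposition \ref{prop:crit} this shows that
  $N\cap B\subset\crit(u)\cup\pr_1X$ is null.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:annulus}}]
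  Let $u$ be simple and $\overline{B_{\varepsilon}(z_0)}\subset B$.
  The function $z\mapsto|z-z_0|$ is Lipschitz,
  so it maps $N\cap B$ to a null subset of $\R$.
  Hence the circle $\partial B_r(z_0)$ misses $N$
  for almost every $r\in(0,\varepsilon)$.
  Since $N$ is compact,
  a thin round annulus about such a circle misses $N$ too.

  Conversely, the annulus property provides injective points
  arbitrarily near each point of $B$, so it implies simplicity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The half-annulus property\label{sec:half}}

We recall the notions from \cite[Definitions 6.1, 6.2 and 9.4]{zehm13},
with the same rephrasing as above.

\begin{defi}
  \label{def:half}
  The disc $u$
  \begin{itemize}
  \item [(i)]
    has the {\bf half-annulus property}
    if for all $z_0\in\partial\D$ and $\varepsilon>0$
    there is an annulus $A\subset B_{\varepsilon}(z_0)$ around $z_0$
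    such that $A\cap\partial\D$ has exactly two components
    and $A\cap\D\subset\inj(u)$;
  \item [(ii)]
    is {\bf strongly $\partial$-simple}
    if the injective points on $\partial\D$ are dense in $\partial\D$;
  \item [(iii)]
    is {\bf self-matching}
    if $u(I_1)=u(I_2)$ for two disjoint non-empty open arcs
    $I_1,I_2\subset\partial\D\setminus\crit(u)$.
  \end{itemize}
\end{defi}

As in \cite{zehm13}, notion (ii) serves as the link between the other two.
The first step is a connectedness argument,
of the type used in \cite{geizeh10} for discs with embedded boundary
and no mixed intersections.

\begin{prop}
  \label{prop:bdrytoint}
  A strongly $\partial$-simple disc is simple and not self-matching.
\end{prop}

\begin{proof}
  An arc $I_1$ as in (iii) would contain no injective point,
  so $u$ is not self-matching.
  Similarly, $W\cap\partial\D=\emptyset$.
  As $u$ is not constant,
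  Proposition \ref{prop:key} now yields $\pr_1Y\subset W\cap G$.
  The set $\pr_1Y$ is closed in $G$,
  by Lemma \ref{lem:limit} and because $Y$ is closed in $X$.
  So $(W\cap G)\setminus\pr_1Y$ is open.
  It lies in the null set $\pr_1(X\setminus Y)$, and is therefore empty.

  Thus $W\cap G=\pr_1Y$ is open and closed in the connected set $G$.
  It is not all of $G$,
  since $G$ is dense in $\D$ and $N\neq\D$ is closed.
  Hence $W\cap G=\emptyset$,
  and by density of $G$ we get $W=\emptyset$.
\end{proof}

\begin{prop}
  \label{prop:inttobdry}
  A simple disc that is not self-matching is strongly $\partial$-simple.
\end{prop}

\begin{proof}
  By Baire's theorem it suffices to cover $N\cap\partial\D$
  by countably many compact sets,
  none of which contains an arc of $\partial\D$.
  We use three kinds of sets.

  First, take $\crt(u)=u^{-1}\big(u(\crit(u))\big)$.
  Since $\crit(u)$ is closed and null,
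  an arc of $\partial\D$ in $\crt(u)$
  would have a subarc on which $u$ is an embedding.
  The image of this subarc would have positive length
  and lie in the null set $u\big(\crit(u)\big)$, which is absurd.

  Second, $X$ is locally closed in $\D\times\D$, hence $\sigma$-compact.
  By \eqref{eq:xnull} the set $\pr_2X$
  is a countable union of compact null sets.

  Third, take the sets $K\cap u^{-1}\big(u(K')\big)$,
  where $K$ and $K'$ are disjoint closed arcs
  in $\partial\D\setminus\crit(u)$,
  with end points at rational angles,
  on each of which $u$ is injective.
  Suppose that such a set contains an open arc $I_1$.
  The continuous injection $(u|_{K'})^{-1}\circ u$
  maps $I_1$ onto an open arc $I_2\subset K'$ with $u(I_1)=u(I_2)$.
  Then $u$ is self-matching, contrary to our assumption.

  Finally, let $w\in N\cap\partial\D$ lie outside $\crt(u)$.
  Then $u(w)=u(z)$ for some $z\neq w$, and neither point is critical.
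  If $z\in B$, then $w\in\pr_2X$.
  If $z\in\partial\D$, then $w$ lies in a set of the third kind.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:half}}]
  The half-annulus property provides injective boundary points
  arbitrarily near each point of $\partial\D$.
  By Proposition \ref{prop:bdrytoint}
  it implies that $u$ is simple and not self-matching.

  Conversely, let $u$ be simple and not self-matching,
  and fix $z_0\in\partial\D$ and $\varepsilon\in(0,1)$.
  For $r\in(0,2)$ the circle $\partial B_r(z_0)$
  meets $\partial\D$ in two points $p_{\pm}(r)$,
  where $p_+$ and $p_-$ are homeomorphisms from $(0,2)$
  onto the two components of $\partial\D\setminus\{\pm z_0\}$.
  By Lemma \ref{lem:limit} and Proposition \ref{prop:inttobdry}
  the set $\inj(u)\cap\partial\D$ is open and dense in $\partial\D$.
  So there is an open interval $I\subset(0,\varepsilon)$
  such that both points $p_{\pm}(r)$ are injective for all $r\in I$.
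  By Theorem \ref{thm:null},
  for almost every $r\in I$ the circle $\partial B_r(z_0)$
  misses $N\cap B$ as well.
  Such a circle is disjoint from the compact set $N$.
  A thin round annulus $A\subset B_{\varepsilon}(z_0)$ about it
  satisfies $A\cap\D\subset\inj(u)$
  and meets $\partial\D$ in exactly two arcs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
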